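\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Mu}{\mathcal{M}}
\newcommand{\Ne}{\mathcal{N}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[$C^*$-extreme points of a generalized state space]{$C^*$-extreme points of the generalized state space of a $C^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}We study $C^*$-extreme unital completely positive maps by means of their multiplier algebras. We construct a $C^*$-extreme point of a generalized state space which is not an extreme point. The example acts on a Hilbert space of dimension $2^{\aleph_0}$. On a separable Hilbert space, we prove that a weak$^*$-closed operator algebra has factorization if and only if it is the algebra of a countable complete nest, which answers a question of Bhat and Kumar. This is used to determine all $C^*$-extreme maps on a separable Hilbert space whose Stinespring representation is atomic, in particular all normal ones on a type~I factor. They are nested direct sums of pure maps, and they are extreme points.
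\end{abstract}
\maketitle

\section{Introduction.}\label{section: intro}
$C^*$-convexity, in which the scalar coefficients of a convex combination are replaced by operators, was introduced by R.~I.~Loebl and V.~I.~Paulsen in 1981 (\cite{LP}). D.~R.~Farenick and P.~B.~Morenz (\cite{FM}) carried it over to the generalized state space $S_H(A)$, the set of unital completely positive maps from a $C^*$-algebra $A$ into $\B(H)$. The definition of a $C^*$-extreme point asks only that the terms of a decomposition be unitarily equivalent to the given point, and not that they be equal to it. Hence a basic question about the notion is ``Is every $C^*$-extreme point of $S_H(A)$ an extreme point?'' If $H$ is finite-dimensional, the answer is yes (\cite{FM}), and Farenick and H.~Zhou (\cite{FZ}) showed that the $C^*$-extreme points are exactly the nested direct sums of pure maps. For infinite-dimensional $H$ the question has, to our knowledge, remained open. For recent work on the corresponding notion in the unit ball of a $C^*$-algebra, see \cite{Ho}.

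The closest results in infinite dimensions are the following. T.~Banerjee, B.~V.~R.~Bhat, and M.~Kumar (\cite{BBK}) proved that atomic $C^*$-extreme operator-valued measures are spectral. Bhat and Kumar (\cite{BK1}) determined which direct sums of pure maps are $C^*$-extreme. They also attached to each $C^*$-extreme map an operator algebra with factorization, and showed that a normal $C^*$-extreme map on a type~I factor is a direct sum of pure maps provided that this algebra is reflexive. In \cite{BK2} they proved that the invariant subspaces of an algebra with factorization on a separable Hilbert space form a countable nest, and asked whether such an algebra, if weakly closed, must be reflexive. This was left open even for transitive algebras.

We answer the first question in the negative and the second in the affirmative. In a related setting, M.~Kaneda (\cite{K}) showed that the extreme points of the unit ball of an operator space should be studied together with the multipliers of the space, and that extremality then appears as a contractive approximate identity, of a suitable kind, in an operator algebra. Similarly, the algebra of Bhat and Kumar is the algebra of right multipliers of an operator space attached to the map, and our main step in the separable atomic case is to produce a contractive approximate identity of compact operators in it.

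In Section~\ref{section: pre} we fix notation and state the results of Arveson, Larson, and Lomonosov on which we rely.

In Section~\ref{section: mult} we define the multiplier algebra of a map and recall how it detects $C^*$-extremality. It follows that a $C^*$-extreme map is extreme whenever the commutant of its Stinespring representation is finite.

In Section~\ref{section: example} we construct a normal $C^*$-extreme map on a type~III factor which is not an extreme point (Theorem~\ref{th: example}).

Section~\ref{section: factorization} contains the construction of the approximate identity, and the proof that a weak$^*$-closed algebra with factorization on a separable Hilbert space is a nest algebra (Theorem~\ref{th: nest}).

In Section~\ref{section: atomic} we describe all $C^*$-extreme maps on a separable Hilbert space whose Stinespring representation is atomic (Theorem~\ref{th: atomic}). This removes the reflexivity hypothesis from \cite{BK1}.

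The Hilbert space in Theorem~\ref{th: example} is not separable. For separable $H$ we prove that $C^*$-extreme points are extreme only when the commutant is finite or atomic; we do not settle the remaining separable cases.

\section{Preliminaries.}\label{section: pre}
Inner products are linear in the first variable, and $\xi\eta^*$ is the operator $\zeta\mapsto\ip{\zeta}{\eta}\xi$. The closed linear span of a set $S$ of vectors is written $[S]$, the orthogonal projection onto a closed subspace $E$ is written $P_E$, and $\|a\|_e$ is the distance from an operator $a$ to the compact operators.

Let $A$ be a unital $C^*$-algebra and $H$ a nonzero Hilbert space.
\begin{definition}{\em (Farenick-Morenz \cite{FM})} A map $\varphi\in S_H(A)$ is {\bf $C^*$-extreme} if, whenever
$$\varphi=\sum_{j=1}^nt_j^*\varphi_j(\cdot)t_j$$
with $\varphi_j\in S_H(A)$ and invertible $t_j\in\B(H)$ satisfying $\sum_jt_j^*t_j=1$, each $\varphi_j$ is unitarily equivalent to $\varphi$.
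\end{definition}
Let $\pi:A\to\B(K)$ be the minimal Stinespring representation of $\varphi\in S_H(A)$. We regard $H$ as a subspace of $K$, so that $\varphi=P_H\pi(\cdot)|_H$ and $[\pi(A)H]=K$. The last equation says that $H$ is separating for $\pi(A)'$, i.e., an element of $\pi(A)'$ which vanishes on $H$ is zero. Put
$$\varphi_D:=P_HD\pi(\cdot)|_H,\qquad D\in\pi(A)'.$$
\begin{lemma}\label{lm: arveson}{\em (Arveson \cite{A}~Theorems~1.4.2~and~1.4.6)}
\begin{enumerate}
\item The map $D\mapsto\varphi_D$ is a bijection from $\{D\in\pi(A)'\;;\;0\le D\le1\}$ onto the set of completely positive maps $\psi$ such that $\varphi-\psi$ is completely positive.
\item $\varphi$ is an extreme point of $S_H(A)$ if and only if $T\mapsto P_HT|_H$ is one-to-one on $\pi(A)'$.
\end{enumerate}
\end{lemma}
\begin{definition}A subalgebra $\A$ of a von Neumann algebra $N$ {\bf has factorization} in $N$ if every positive invertible $D\in N$ can be written as $D=s^*s$ with $s$ invertible and $s,s^{-1}\in\A$.
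\end{definition}
Such an algebra contains the identity of $N$.

A {\bf complete nest} on a Hilbert space $L$ is a chain $\Ne$ of closed subspaces which contains $\{0\}$ and $L$ and is closed under intersections and closed spans. The algebra of all operators leaving each member of $\Ne$ invariant is denoted by $\Alg\Ne$. If $M\in\Ne$ has an immediate predecessor $M_-$, then $M\ominus M_-$ is called an {\bf atom}. The atoms inherit a total order from $\Ne$. If $\xi$ is orthogonal to all atoms, then the numbers $\|P_M\xi\|$, $M\in\Ne$, fill the interval $[0,\|\xi\|]$. Hence the atoms of a countable complete nest span $L$.
\begin{theorem}\label{th: larson}{\em (Larson \cite{La}~Theorem~4.7)} Let $\Ne$ be a complete nest on a separable Hilbert space $L$. Then $\Alg\Ne$ has factorization in $\B(L)$ if and only if $\Ne$ is countable.
\end{theorem}
\begin{lemma}\label{lm: lomonosov}{\em (Lomonosov \cite{Lo})} Let $\mathcal B$ be a unital algebra of operators on a Hilbert space which has no nontrivial closed invariant subspace, and let $k$ be a nonzero compact operator. Then $1$ is an eigenvalue of $bk$ for some $b\in\mathcal B$.
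\end{lemma}
Finally, for Hilbert spaces $W_\alpha$ with unit vectors $w_\alpha$, we denote by $\bigotimes_\alpha(W_\alpha,w_\alpha)$ the Hilbert space spanned by the tensors $\bigotimes_\alpha\xi_\alpha$ with $\xi_\alpha=w_\alpha$ for all but finitely many $\alpha$. If $W_\alpha'\subset W_\alpha$ are closed subspaces containing $w_\alpha$, then $\bigotimes_\alpha(W_\alpha',w_\alpha)$ is a closed subspace of it.

\section{The multiplier algebra of a completely positive map}\label{section: mult}
Let $\varphi$, $\pi$, and $H\subset K$ be as above, and consider the space of operators $X_\varphi:=\{a|_H\;;\;a\in\pi(A)'\}\subset\B(H,K)$. It contains the inclusion of $H$ in $K$. Therefore $t\in\B(H)$ is a right multiplier of $X_\varphi$, in the sense that $X_\varphi t\subset X_\varphi$, exactly when $t$ is the restriction of an element of $\pi(A)'$. This element is unique, so the right multipliers can be identified with the following algebra, which appears in \cite{BK1}.
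\begin{definition}The {\bf multiplier algebra} of $\varphi$ is the weak$^*$-closed algebra
$$\Mu(\varphi):=\{a\in\pi(A)'\;;\;aH\subset H\}.$$
\end{definition}
The next criterion is known (\cite{FZ}, \cite{BK1}). We include a proof since everything else depends on it.
\begin{proposition}\label{pr: criterion}The following are equivalent:
\begin{enumerate}
\item[(i)]$\varphi$ is $C^*$-extreme;
\item[(ii)]For every positive $D\in\pi(A)'$ such that $P_HD|_H$ is invertible, there is an $s\in\pi(A)'$ with $s^*s=D$ and $sH=H$.
\end{enumerate}
When these conditions hold, $\Mu(\varphi)$ has factorization in $\pi(A)'$.
\end{proposition}
\begin{proof}\underline{(i)$\Rightarrow$(ii):} We may assume that $\|D\|\le1/2$. The operators $t_1:=\varphi_D(1)^{1/2}$ and $t_2:=\varphi_{1-D}(1)^{1/2}$ are invertible, and $\varphi=t_1\varphi_1t_1+t_2\varphi_2t_2$, where $\varphi_1:=t_1^{-1}\varphi_Dt_1^{-1}$ and $\varphi_2:=t_2^{-1}\varphi_{1-D}t_2^{-1}$ belong to $S_H(A)$. Hence $\varphi_D=t^*\varphi t$ for an invertible $t\in\B(H)$. For finitely many $x_j\in A$ and $\xi_j\in H$,
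$$\Big\|\sum_j\pi(x_j)t\xi_j\Big\|^2=\sum_{j,k}\ip{\varphi_D(x_k^*x_j)\xi_j}{\xi_k}=\Big\|D^{1/2}\sum_j\pi(x_j)\xi_j\Big\|^2.$$
Thus $s\pi(x)\xi:=\pi(x)t\xi$ defines an $s\in\pi(A)'$ with $s^*s=D$ and $sH=H$.

\underline{(ii)$\Rightarrow$(i):} Let $\varphi=\sum_jt_j^*\varphi_jt_j$ as in the definition, and fix $j$. By Lemma~\ref{lm: arveson}~(1), $t_j^*\varphi_jt_j=\varphi_D$ for a positive $D\in\pi(A)'$, and $P_HD|_H=t_j^*t_j$ is invertible. Take $s$ as in (ii), and put $t:=s|_H\in\B(H)$. Then $t^*\varphi t=\varphi_D$. In particular $t^*t=t_j^*t_j$, and $t$ is onto. So $w:=tt_j^{-1}$ is unitary, and $\varphi_j=w^*\varphi w$.

For the last assertion, note that an $s$ as in (ii) has dense range, because its range contains $\pi(A)H$. If $D$ is invertible, then $s$ is also bounded below. Hence $s$ is invertible, and $s^{-1}H=H$.
\end{proof}
\begin{corollary}\label{cor: finite}If $\varphi$ is $C^*$-extreme and $\pi(A)'$ is a finite von Neumann algebra, then $\varphi$ is an extreme point of $S_H(A)$.
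\end{corollary}
\begin{proof}Suppose that $\varphi$ is not extreme. By Lemma~\ref{lm: arveson}~(2), there is a self-adjoint $T\in\pi(A)'$ with $P_HT|_H=0$ whose spectrum contains $1$. Let $D$ be the positive part of $\frac12-T$. Then $P_HD|_H\ge\frac12$, and $D$ has a nonzero kernel. The operator $s$ given by Proposition~\ref{pr: criterion} has a nonzero kernel and dense range. The partial isometry in its polar decomposition is therefore a nonunitary co-isometry in $\pi(A)'$, which is impossible.
\end{proof}

\section{A $C^*$-extreme point which is not an extreme point}\label{section: example}
We shall build the commutant first and the $C^*$-algebra afterward. The commutant is enlarged repeatedly, so that condition (ii) of Proposition~\ref{pr: criterion} is met for one more $D$ each time. Each enlargement only amplifies the previous algebra and subspace, so nothing achieved earlier is lost.
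\begin{definition}A {\bf system} $(N,K,E,\Omega)$ consists of a von Neumann algebra $N$ on a Hilbert space $K$, a closed subspace $E\subset K$, and a unit vector $\Omega\in E$ which is separating for $N$.
\end{definition}
The proof of the following lemma uses a shift along an infinite tensor product. The same device was used by R.~Cleve, L.~Liu, and Paulsen for exact embezzlement of entanglement (\cite{CLP}). The resulting algebra is a crossed product by an endomorphism, as in \cite{Pa}.
\begin{lemma}\label{lm: step}Let $(N,K,E,\Omega)$ be a system, and let $D\in N$ be a nonzero positive element with support projection $q$. Then there exist a Hilbert space $W$ with $\dim W\le\max\{\dim K,\aleph_0\}$, an infinite-dimensional closed subspace $W'\subset W$, a unit vector $w\in W'$, and a von Neumann algebra $\widetilde N$ on $K\otimes W$ with the following properties.
\begin{enumerate}
\item $N\otimes1\subset\widetilde N$, and the compression of $\widetilde N$ to $K\otimes w\cong K$ is $N$.
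\item $\Omega\otimes w$ is separating for $\widetilde N$.
\item There is a $u\in\widetilde N$ such that $u^*u=q\otimes1$, $uu^*=1$, and
$$u\big([D^{1/2}E]\otimes W'\big)=E\otimes W'.$$
\end{enumerate}
\end{lemma}
\begin{proof}Put $F:=[D^{1/2}E]\subset qK$ and $\Omega':=D^{1/2}\Omega/\|D^{1/2}\Omega\|\in F$. If $x\in qNq$ and $x\Omega'=0$, then $xD^{1/2}=0$, and so $x=xq=0$. Hence $(qNq,qK,F,\Omega')$ is a system. For $n\in\Z$ let
$$(N^{(n)},K^{(n)},E^{(n)},\Omega^{(n)}):=\begin{cases}(N,K,E,\Omega)&\text{if }n\le0,\\(qNq,qK,F,\Omega')&\text{if }n\ge1.\end{cases}$$
Let $G:=\bigotimes_{n\in\Z}(K^{(n)},\Omega^{(n)})$ and $\Xi:=\bigotimes_n\Omega^{(n)}$. Let $R$ be the von Neumann algebra on $G$ generated by the elementary tensors $\bigotimes_nx_n$, where $x_n\in N^{(n)}$ is the identity for all but finitely many $n$. Each $\Omega^{(n)}$ is cyclic for the commutant of $N^{(n)}$. Thus $\Xi$ is cyclic for $R'$, and hence separating for $R$.

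Define $v\in\B(G)$ by $v(\bigotimes_n\xi_n):=\bigotimes_n\eta_n$, where $\eta_1:=q\xi_0$, and $\eta_n:=\xi_{n-1}$ for $n\ne1$. Then $vv^*=1$, and $v^*v$ is the projection $q$ acting in the $0$-th factor. If $x=\bigotimes_nx_n$ is an elementary tensor, then $vxv^*$ is the elementary tensor with $qx_0q$ in position $1$ and $x_{n-1}$ in each other position $n$. Likewise, $v^*xv$ is the elementary tensor with $x_{n+1}$ in position $n$, where $x_1\in qNq$ is regarded as an element of $N$. Therefore
\begin{equation}\label{eq: normalize}vRv^*\subset R\quad\text{and}\quad v^*Rv\subset R.
\end{equation}

Let $\lambda$ be the bilateral shift on $l^2(\Z)$, whose standard basis we denote by $\{\delta_k\}$. Put $u:=v\otimes\lambda$, and let $\widetilde N$ be the von Neumann algebra on $G\otimes l^2(\Z)$ generated by $R\otimes1$ and $u$. Separating the $0$-th factor from the others, we write $G\otimes l^2(\Z)=K\otimes W$, and we put
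$$W':=\Big(\bigotimes_{n\ne0}(E^{(n)},\Omega^{(n)})\Big)\otimes l^2(\Z),\qquad w:=\Big(\bigotimes_{n\ne0}\Omega^{(n)}\Big)\otimes\delta_0.$$
The subspace $F\otimes W'$ has $E$ in the positions $n\le-1$ and $F$ in the positions $n\ge0$. Its image under $u$ has $E$ in the positions $n\le0$ and $F$ in the positions $n\ge1$, so it is $E\otimes W'$. This proves (3).

For $|z|=1$ let $U_z$ be the unitary which multiplies $G\otimes\delta_k$ by $z^k$, and put $\Theta(y):=\int U_zyU_z^*\,dz$, using normalized Haar measure on the circle. The map $\Theta$ is positive, normal, and faithful. Consider a word in $u$, $u^*$, and elements of $R\otimes1$. If $u$ and $u^*$ occur a different number of times, then $\Theta$ annihilates the word. If they occur equally often, then $\Theta$ fixes the word, and the word lies in $R\otimes1$ by repeated use of (\ref{eq: normalize}). Hence $\Theta(\widetilde N)\subset R\otimes1$.

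Let $y\in\widetilde N$, and write $\Theta(y)=r\otimes1$. Since each $U_z$ fixes $G\otimes\delta_0$ pointwise, the compression of $y$ to $G\otimes\delta_0$ is $r\in R$. The further compression to $K\otimes w$ is normal and sends an elementary tensor $\bigotimes_nx_n$ to a scalar multiple of $x_0$, so it sends $R$ into $N$. This proves (1).

Finally, suppose that $y\in\widetilde N$ annihilates $\Omega\otimes w=\Xi\otimes\delta_0$, and write $\Theta(y^*y)=r\otimes1$. Then $r\ge0$ and $\ip{r\Xi}{\Xi}=0$. Hence $r=0$, and $y=0$ because $\Theta$ is faithful. This proves (2).
\end{proof}
Let $\cc$ denote the least ordinal of cardinality $2^{\aleph_0}$. By K\"onig's theorem, its cofinality is uncountable.
\begin{theorem}\label{th: example}There exist a type~III factor $A$, a Hilbert space $H$ of dimension $2^{\aleph_0}$, and a normal map $\varphi\in S_H(A)$ which is $C^*$-extreme but is not an extreme point of $S_H(A)$.
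\end{theorem}
\begin{proof}Let $N_0$ be the algebra of diagonal matrices on $K_0:=\C^2$, and put $\Omega_0:=(1,1)/\sqrt2$, $E_0:=\C\Omega_0$, and $T_0:=\operatorname{diag}\{1,-1\}$. Note that $\ip{T_0\Omega_0}{\Omega_0}=0$.

We define systems $(N_\beta,K_\beta,E_\beta,\Omega_\beta)$, $\beta\le\cc$, by transfinite recursion. They will have the form
$$K_\beta=K_0\otimes\bigotimes_{\alpha<\beta}(W_\alpha,w_\alpha),\qquad E_\beta=E_0\otimes\bigotimes_{\alpha<\beta}(W_\alpha',w_\alpha),$$
with $\Omega_\beta=\Omega_0\otimes\bigotimes_{\alpha<\beta}w_\alpha$ and $\dim W_\alpha\le2^{\aleph_0}$. Collecting the factors with indices from $\alpha$ up to $\beta$, we have
\begin{equation}\label{eq: amplify}K_\beta=K_\alpha\otimes W_{\alpha,\beta}\quad\text{and}\quad E_\beta=E_\alpha\otimes W_{\alpha,\beta}',\qquad\alpha\le\beta.
\end{equation}
We regard $K_\alpha$ as a subspace of $K_\beta$ by means of the reference vectors, so that all $\Omega_\beta$ become one vector $\Omega$. We let $x\in N_\alpha$ act on $K_\beta$ as $x\otimes1$. The recursion will maintain the following condition:
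\begin{equation}\label{eq: compress}N_\alpha\subset N_\beta\quad\text{and}\quad P_{K_\alpha}N_\beta|_{K_\alpha}=N_\alpha,\qquad\alpha\le\beta.
\end{equation}

Since $\dim K_\beta\le2^{\aleph_0}$ and $x\mapsto x\Omega$ is one-to-one, $N_\beta$ has cardinality $2^{\aleph_0}$. As soon as $N_\beta$ is defined, we list its nonzero positive elements as $D_{\beta,\gamma}$, $\gamma<\cc$. Fix in advance a map $p:\cc\to\cc\times\cc$ which takes each value $2^{\aleph_0}$ times, and hence on an unbounded subset of $\cc$.

Suppose that the $\alpha$-th system is defined, and let $p(\alpha)=(\beta,\gamma)$. Apply Lemma~\ref{lm: step} to this system, with $D:=D_{\beta,\gamma}$ if $\beta\le\alpha$, and with $D:=1$ otherwise. This gives $W_\alpha$, $W_\alpha'$, $w_\alpha$, and $N_{\alpha+1}:=\widetilde N$. By (1) and (2) of the lemma we again have a system, and (\ref{eq: compress}) is preserved.

If $\beta$ is a limit ordinal, let $N_\beta$ be the weak$^*$-closure of $\bigcup_{\alpha<\beta}N_\alpha$ on $K_\beta$. Then (\ref{eq: compress}) holds because compressions are normal. To see that $\Omega$ is separating, let $x\in N_\beta$ and $x\Omega=0$. For $\alpha<\beta$, the compression of $x^*x$ to $K_\alpha$ is an element of $N_\alpha$ which annihilates $\Omega$, so it is zero. Thus $x$ vanishes on the dense subspace $\bigcup_{\alpha<\beta}K_\alpha$, and $x=0$. The recursion is complete.

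Put $N:=N_\cc$, $K:=K_\cc$, and $H:=E_\cc$. Each $W_\alpha'$ is infinite-dimensional, so $\dim H=2^{\aleph_0}$. We claim that
$$N=\bigcup_{\alpha<\cc}N_\alpha.$$
Let $x\in N$. Since $\cc$ has uncountable cofinality, $x\Omega\in K_\alpha$ for some $\alpha<\cc$. The compression $y\in N_\alpha$ of $x$ to $K_\alpha$ satisfies $y\Omega=x\Omega$. As $\Omega$ is separating, $x=y\otimes1$, which proves the claim.

It follows that every nonzero positive $D\in N$ is one of the $D_{\beta,\gamma}$, and so it was used at some step $\alpha$. By Lemma~\ref{lm: step}~(3), and by (\ref{eq: amplify}) for the ordinals $\alpha+1\le\cc$, there is a $u\in N$ such that
\begin{equation}\label{eq: u}u^*u\text{ is the support of }D,\qquad uu^*=1,\qquad u[D^{1/2}H]=H.
\end{equation}
In particular, every nonzero projection of $N$ is equivalent to $1$. Since $N\ne\C1$, both $N$ and $A:=N'$ are type~III factors.

Define $\varphi(x):=P_Hx|_H$ for $x\in A$. The vector $\Omega\in H$ is cyclic for $A$. So the identity representation of $A$ on $K$ is the minimal Stinespring representation of $\varphi$, and its commutant is $N$. Let $D\in N$ be positive with $P_HD|_H$ invertible. Then $D^{1/2}H$ is closed, and by (\ref{eq: u}) the element $s:=uD^{1/2}\in N$ satisfies $s^*s=D$ and $sH=H$. By Proposition~\ref{pr: criterion}, $\varphi$ is $C^*$-extreme.

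On the other hand, $T:=T_0\otimes1$ is a nonzero element of $N$, and $P_HT|_H=0$ because $H=\Omega_0\otimes W_{0,\cc}'$. By Lemma~\ref{lm: arveson}~(2), $\varphi$ is not an extreme point.
\end{proof}
\begin{remark}\label{rm: example}Explicitly, $\varphi=\frac12(\varphi_{1+T}+\varphi_{1-T})$. The maps $\varphi_{1+tT}$, $-1\le t\le1$, form a nondegenerate line segment in $S_H(A)$, and all of them are unitarily equivalent to $\varphi$.
\end{remark}

\section{Approximate identities and algebras with factorization}\label{section: factorization}
Separability changes the picture. The reason is that factorization supplies uncountably many operators, some of which must then be close to one another on given vectors. We use this twice, first in the following lemma.
\begin{lemma}\label{lm: dirichlet}Let $N$ be a von Neumann algebra with separable predual, and let $\A$ have factorization in $N$. Then every Hermitian normal functional on $N$ which vanishes on $\A$ is zero.
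\end{lemma}
\begin{proof}Let $f$ be such a functional, let $f=f_+-f_-$ be its Jordan decomposition, and let $e$ be the support of $f_+$. Represent $N$ in standard form on a separable Hilbert space. Then $f_+$ and $f_-$ are the vector functionals of vectors $\xi$ and $\eta$ with $e\xi=\xi$ and $e\eta=0$.

For $t>0$, factorization gives a unitary $u_t\in N$ such that $s_t:=u_t(te+1-e)$ and $s_t^{-1}$ belong to $\A$. The equation $f(s_r^{-1}s_t)=0$ reads
$$\frac tr\ip{u_t\xi}{u_r\xi}=\ip{u_t\eta}{u_r\eta}.$$
Interchanging $r$ and $t$ and taking complex conjugates gives the same equation with $r/t$ in place of $t/r$. Hence $\ip{u_t\xi}{u_r\xi}=0$ whenever $r\ne t$. By separability $\xi=0$, and then $f(1)=0$ gives $\eta=0$.
\end{proof}
For the rest of this section, $L=\bigoplus_iL_i$ is a separable Hilbert space, $N$ is the von Neumann algebra $\bigoplus_i\B(L_i)$ acting on $L$, and $\A$ is a weak$^*$-closed subalgebra of $N$.
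\begin{corollary}\label{cor: tripotent}Suppose that $\A$ has factorization in $N$. If $r\in N$ has finite rank, $r^3=r$, and $\Tr(ra)=0$ for all $a\in\A$, then $r=0$.
\end{corollary}
\begin{proof}The elements $r_0:=1-r^2$ and $r_\pm:=\frac12(r^2\pm r)$ are idempotents with sum $1$, and the product of any two different ones is zero. Hence $D:=r_0^*r_0+r_+^*r_++r_-^*r_-$ is positive and invertible, and $Dr=r_+^*r_+-r_-^*r_-$ is self-adjoint. Write $D=s^*s$ with $s,s^{-1}\in\A$. Then $h:=srs^{-1}=(s^{-1})^*Drs^{-1}$ is a self-adjoint element of $N$ of finite rank, and $\Tr(ha)=\Tr(rs^{-1}as)=0$ for all $a\in\A$. By Lemma~\ref{lm: dirichlet}, $h=0$.
\end{proof}
The next proposition is the main step. For nest algebras, its conclusion is contained in the density theorem of J.~A.~Erdos (\cite{E}).
\begin{proposition}\label{pr: cai}If $\A$ has factorization in $N$, then $\A$ contains a sequence of compact contractions which converges strongly to $1$.
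\end{proposition}
\begin{proof}We first show that, given unit vectors $\xi_1,\dots,\xi_n\in L$ and $\varepsilon>0$, there is a $b\in\A$ with
\begin{equation}\label{eq: b}\|b\|\le1,\qquad\|b\|_e\le\tfrac12,\qquad\|b\xi_j-\xi_j\|^2\le6\varepsilon\quad(1\le j\le n).
\end{equation}

The set $X:=\{D\in N\;;\;1\le D\le4\}$ is completely metrizable in the strong operator topology. For each $D\in X$ choose $s_D$ with $s_D^*s_D=D$ and $s_D,s_D^{-1}\in\A$. Then $\|s_D\|\le2$ and $\|s_D^{-1}\|\le1$. Since $L$ is separable, $X$ is a countable union of sets $Y$ such that
\begin{equation}\label{eq: Y}\|s_D^*\xi_j-s_{D'}^*\xi_j\|\le\varepsilon\quad\text{and}\quad\|s_D^{-1}\xi_j-s_{D'}^{-1}\xi_j\|\le\varepsilon
\end{equation}
for all $D,D'\in Y$ and all $j$. By the Baire category theorem, the closure of one such $Y$ contains a nonempty open subset $O$ of $X$. Take $D_0\in O$. If $p\in N$ is a sufficiently large projection of finite rank, then
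$$D_-:=pD_0p+(1-p)\quad\text{and}\quad D_+:=pD_0p+4(1-p)$$
both belong to $O$.

Choose sequences $\{D_k\}$ and $\{D_k'\}$, $k\ge1$, in $Y$ which converge strongly to $D_-$ and $D_+$, respectively. After passing to subsequences, $s_{D_k}\to a$ and $s_{D_k'}^{-1}\to a'$ in the weak$^*$ topology, where $a,a'\in\A$. We have $s_{D_k'}^{-1}(s_{D_k'}^{-1})^*=(D_k')^{-1}\to D_+^{-1}$ strongly. Since the norm of $L$ is weakly lower semicontinuous, it follows that
$$a^*a\le D_-\quad\text{and}\quad a'a'^*\le D_+^{-1}.$$
Thus $c:=aD_-^{-1/2}$ and $c':=D_+^{1/2}a'$ are contractions. The element
$$b:=aa'=cD_-^{1/2}D_+^{-1/2}c'=c\left(p+\tfrac12(1-p)\right)c'$$
of $\A$ therefore satisfies $\|b\|\le1$ and $\|b\|_e\le\frac12$.

Fix any $D\in Y$. By (\ref{eq: Y}) and weak lower semicontinuity, $\|a^*\xi_j-s_D^*\xi_j\|\le\varepsilon$ and $\|a'\xi_j-s_D^{-1}\xi_j\|\le\varepsilon$. Hence
$$|\ip{b\xi_j}{\xi_j}-1|=|\ip{a'\xi_j}{a^*\xi_j}-\ip{s_D^{-1}\xi_j}{s_D^*\xi_j}|\le3\varepsilon.$$
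As $b$ is a contraction, $\|b\xi_j-\xi_j\|^2\le2-2\operatorname{Re}\ip{b\xi_j}{\xi_j}\le6\varepsilon$. This proves (\ref{eq: b}).

Now let $\{\xi_j\}$ be a dense sequence in the unit sphere of $L$. Choose contractions $b_n\in\A$ with $\|b_n\|_e\le\frac12$ and $\|b_n\xi_j-\xi_j\|\le2^{-n}$ for $j\le n$. If $n>m$ and $n\ge j$, then
$$\|b_m\cdots b_n\xi_j-b_m\cdots b_{n-1}\xi_j\|\le2^{-n}.$$
So $b_m\cdots b_n$ converges strongly, as $n\to\infty$, to a contraction $k_m\in\A$, and $\|k_m\xi_j-\xi_j\|\le2^{1-m}$ for $j\le m$. Thus $k_m\to1$ strongly. Finally, $k_m=b_m\cdots b_nk_{n+1}$ gives $\|k_m\|_e\le2^{-(n-m+1)}$ for every $n\ge m$, and so $k_m$ is compact.
\end{proof}
We can now identify the algebras with factorization. In finite dimensions, the following theorem amounts to K.~Juschenko's description of logmodular algebras (\cite{J}), which was conjectured by Paulsen and M.~Raghupathi (\cite{PR}). The conclusion of the first step of the proof is due to Bhat and Kumar (\cite{BK2}); we derive it again from Corollary~\ref{cor: tripotent}.
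\begin{theorem}\label{th: nest}Let $L=\bigoplus_iL_i$ be separable, and let $\A$ be a weak$^*$-closed subalgebra of $N=\bigoplus_i\B(L_i)$. Then $\A$ has factorization in $N$ if and only if $\A=\bigoplus_i\Alg\Ne_i$, where each $\Ne_i$ is a countable complete nest on $L_i$.
\end{theorem}
\begin{proof}\underline{$\Leftarrow$:} Let $D=\bigoplus_iD_i$ be positive and invertible. By Theorem~\ref{th: larson}, $D_i=s_i^*s_i$ with $s_i,s_i^{-1}\in\Alg\Ne_i$. Since $\|s_i\|^2\le\|D\|$ and $\|s_i^{-1}\|^2\le\|D^{-1}\|$, the operator $\bigoplus_is_i$ is the required factor.

\underline{$\Rightarrow$:} Let $\Ne_i$ be the set of closed subspaces of $L_i$ which are invariant under $\A$.

{\em Step 1: $\Ne_i$ is a countable complete nest.} Suppose that $M,M'\in\Ne_i$ are not comparable. Pick $x\in M\setminus M'$ and $y\in M'\setminus M$. Then pick $x'\in L_i\ominus M'$ and $y'\in L_i\ominus M$ with $\ip x{x'}=\ip y{y'}=1$. The operator $r:=xy'^*+yx'^*\in N$ interchanges $x$ and $y$, which span its range, so $r^3=r\ne0$. For $a\in\A$ we have $\Tr(ra)=\ip{ax}{y'}+\ip{ay}{x'}=0$. This contradicts Corollary~\ref{cor: tripotent}.

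Hence $\Ne_i$ is a complete nest. The algebra $\Alg\Ne_i$ contains the restriction of $\A$ to $L_i$, so it has factorization in $\B(L_i)$. By Theorem~\ref{th: larson}, $\Ne_i$ is countable, and its atoms span $L_i$.

Now fix an atom $Q=M\ominus M_-$ of $\Ne_i$. The map $\theta(a):=P_Qa|_Q$ is a unital contractive homomorphism from $\A$ into $\B(Q)$.

{\em Step 2: $\A$ contains an idempotent $q$ of finite rank with $\theta(q)\ne0$.} If $Q_0\subset Q$ is a closed subspace invariant under $\theta(\A)$, then $M_-\oplus Q_0\in\Ne_i$. So $\theta(\A)$ has no nontrivial closed invariant subspace. By Proposition~\ref{pr: cai}, there is a compact $k\in\A$ with $\theta(k)\ne0$. By Lemma~\ref{lm: lomonosov}, $1$ is an eigenvalue of $\theta(ak)$ for some $a\in\A$.

The compact operator $ak$ has connected resolvent set, so its spectrum in the Banach algebra $\A$ is the same as its spectrum in $\B(L)$. This spectrum contains that of $\theta(ak)$, and hence contains $1$. The Riesz idempotent $q$ of $ak$ at $1$ belongs to $\A$ and has finite rank. Moreover, $\theta(q)$ is the Riesz idempotent of $\theta(ak)$ at $1$, which is not zero.

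{\em Step 3: An idempotent $q$ as in Step~2 of least possible rank has rank one.} The finite-dimensional algebra $q\A q$ contains no idempotent $q_1$ other than $0$ and $q$, since otherwise $q_1$ or $q-q_1$ would contradict the minimality. Hence $q\A q=\C q+J$, where $J$ is its nilpotent radical. Each space $qL_j$ is invariant under $J$, so it has a basis in which $J$ is strictly upper triangular. Together these bases form a basis of $qL$.

If $q$ has rank at least two, let $r_1,r_2\in qNq$ be the coordinate idempotents of two different basis vectors. For $a\in\A$, the diagonal entries of $qaq$ in this basis are all equal, and so $\Tr(r_1a)=\Tr(r_2a)$. Then $r:=r_1-r_2$ contradicts Corollary~\ref{cor: tripotent}.

{\em Step 4: Conclusion.} By Step~3, $q=xy^*$ with $x,y\in L_i$, $P_Qx\ne0$, and $P_Qy\ne0$. The subspace $[\A x]\in\Ne_i$ is not contained in $M_-$, so it contains $M$. The subspace $L_i\ominus[\A^*y]\in\Ne_i$ does not contain $M$, so it is contained in $M_-$. Since $aqb=(ax)(b^*y)^*$ for $a,b\in\A$, we obtain
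$$\xi\eta^*\in\A\qquad\text{for all }\xi\in M\text{ and }\eta\in L_i\ominus M_-.$$
As $\A$ is weak$^*$-closed, it contains $P_Q\B(L_i)P_{Q'}$ for every atom $Q'$ of $\Ne_i$ which equals or follows $Q$. This holds for every $i$ and every atom $Q$ of $\Ne_i$.

Let $a\in\bigoplus_i\Alg\Ne_i$. If $p$ is the projection onto the sum of finitely many atoms, then $pap\in\A$ by what we have just shown. These projections increase to $1$, so $a\in\A$. The inclusion $\A\subset\bigoplus_i\Alg\Ne_i$ holds by the definition of $\Ne_i$.
\end{proof}
A weakly closed algebra is weak$^*$-closed, so the question of \cite{BK2} is answered by the following special case.
\begin{corollary}\label{cor: reflexive}Let $L$ be a separable Hilbert space, and let $\A$ be a weak$^*$-closed algebra which has factorization in $\B(L)$. Then $\A$ is reflexive. If $\A$ has no nontrivial closed invariant subspace, then $\A=\B(L)$.
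\end{corollary}

\section{Decompositions of atomic $C^*$-extreme maps}\label{section: atomic}
We call $\varphi\in S_H(A)$ {\bf atomic} if its minimal Stinespring representation is a direct sum of irreducible representations. This is much weaker than asking that $\varphi$ itself be a direct sum of pure maps. For instance, every $\varphi$ is atomic if $A$ is finite-dimensional, and every normal $\varphi$ is atomic if $A$ is a type~I factor.
\begin{definition}\label{def: nested}A map in $S_H(A)$ is a {\bf nested direct sum of pure maps} if it is unitarily equivalent to
$$\bigoplus_i\bigoplus_{F\in\Ch_i}\big(P_F\pi_i(\cdot)|_F\big)\otimes1_{L_{i,F}},$$
where
\begin{enumerate}
\item the $\pi_i:A\to\B(G_i)$ are mutually inequivalent irreducible representations;
\item each $\Ch_i$ is a chain of nonzero closed subspaces of $G_i$ which has only countably many upward closed subfamilies;
\item the $L_{i,F}$ are nonzero Hilbert spaces.
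\end{enumerate}
\end{definition}
The implication (iii)$\Rightarrow$(i) below is known (\cite{BK1}), as is its converse for maps which are assumed to be direct sums of pure maps. What is new is that this assumption is unnecessary.
\begin{theorem}\label{th: atomic}Let $A$ be a unital $C^*$-algebra, let $H$ be separable, and let $\varphi\in S_H(A)$ be atomic. Then the following are equivalent:
\begin{enumerate}
\item[(i)]$\varphi$ is $C^*$-extreme;
\item[(ii)]$\Mu(\varphi)$ has factorization in $\pi(A)'$;
\item[(iii)]$\varphi$ is a nested direct sum of pure maps.
\end{enumerate}
When these conditions hold, $\varphi$ is an extreme point of $S_H(A)$.
\end{theorem}
\begin{proof}\underline{(i)$\Rightarrow$(ii):} This is part of Proposition~\ref{pr: criterion}.

\underline{(ii)$\Rightarrow$(iii):} Write $K=\bigoplus_iG_i\otimes L_i$ and $\pi=\bigoplus_i\pi_i\otimes1$, where the $\pi_i$ are irreducible and mutually inequivalent. Then $\pi(A)'=\bigoplus_i1\otimes\B(L_i)$. The separable subspace $H$ is separating for this algebra, so the algebra is countably decomposable, and $\bigoplus_iL_i$ is separable. By Theorem~\ref{th: nest}, $\Mu(\varphi)=\bigoplus_i1\otimes\Alg\Ne_i$ for countable complete nests $\Ne_i$.

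For each atom $Q$ of $\Ne_i$, the self-adjoint algebra $1\otimes\B(Q)$ leaves $H$ invariant, and hence commutes with $P_H$. Since the atoms span,
$$H=\bigoplus_i\bigoplus_QF_Q\otimes Q$$
for closed subspaces $F_Q\subset G_i$. These are nonzero because $H$ is separating.

Let $Q$ strictly precede $Q'$ among the atoms of $\Ne_i$. The operators from $Q'$ to $Q$ belong to $\Alg\Ne_i$, so $F_{Q'}\subset F_Q$. The inclusion is proper, since otherwise the operators from $Q$ to $Q'$ would also leave $H$ invariant. Thus $Q\mapsto F_Q$ is an order-reversing bijection from the atoms of $\Ne_i$ onto a chain $\Ch_i$. An upward closed subfamily of $\Ch_i$ corresponds to an initial segment of the atoms, and this segment is determined by its closed span, which belongs to $\Ne_i$. Hence there are only countably many such subfamilies, and (iii) holds with $L_{i,F_Q}:=Q$.

\underline{(iii)$\Rightarrow$(i):} In the notation of Definition~\ref{def: nested}, put $L_i:=\bigoplus_{F\in\Ch_i}L_{i,F}$. Then $\varphi$ is the compression of $\pi:=\bigoplus_i\pi_i\otimes1_{L_i}$ to $H=\bigoplus_{i,F}F\otimes L_{i,F}$. This dilation is minimal because each $F$ is nonzero, and $\bigoplus_iL_i$ is separable because $H$ is.

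Let $T=\bigoplus_i1\otimes T_i\in\pi(A)'$, and let $\zeta\in L_i$ lie in the sum of finitely many spaces $L_{i,F}$. If $f$ is a unit vector in the smallest of the corresponding subspaces $F$, then $f\otimes\zeta\in H$ and
$$\ip{T(f\otimes\zeta)}{f\otimes\zeta}=\ip{T_i\zeta}{\zeta}.$$
Such vectors $\zeta$ are dense in $L_i$. Therefore
\begin{equation}\label{eq: order}P_HT|_H\ge0\quad\text{implies}\quad T\ge0,\qquad T\in\pi(A)'.
\end{equation}
In particular, a positive $D\in\pi(A)'$ with $P_HD|_H$ invertible is itself invertible.

The subspaces $\bigoplus_{F\in\mathcal U}L_{i,F}$, where $\mathcal U\subset\Ch_i$ is upward closed, form a countable complete nest $\Ne_i$. An element of $\Alg\Ne_i$ maps $L_{i,F}$ into $\bigoplus_{F'\supset F}L_{i,F'}$, so $\bigoplus_i1\otimes\Alg\Ne_i$ leaves $H$ invariant. By Theorem~\ref{th: nest}, $D=s^*s$ with $s$ and $s^{-1}$ in this algebra. Then $sH=H$, and (i) follows from Proposition~\ref{pr: criterion}.

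Finally, applying (\ref{eq: order}) to $\pm T$ shows that $P_HT|_H=0$ implies $T=0$. By Lemma~\ref{lm: arveson}~(2), $\varphi$ is an extreme point.
\end{proof}
\begin{corollary}\label{cor: normal}Let $H$ be separable, and let $\varphi\in S_H(A)$. Suppose that $A$ is finite-dimensional, or that $A$ is a type~I factor and $\varphi$ is normal. Then $\varphi$ is $C^*$-extreme if and only if it is a nested direct sum of pure maps, and in that case it is an extreme point.
\end{corollary}
\begin{remark}
\begin{enumerate}
\item Theorem~\ref{th: atomic} contains the finite-dimensional theorems of \cite{FM} and \cite{FZ} quoted in the introduction. Indeed, if $H$ is finite-dimensional and $\varphi$ is $C^*$-extreme, then $\Mu(\varphi)$ embeds in $\B(H)$. By factorization $\pi(A)'$ is finite-dimensional, and so $\varphi$ is atomic.
\item Lemma~\ref{lm: dirichlet} is false without separability. For the map of Theorem~\ref{th: example}, the functional $x\mapsto\ip{x\Omega}{T\Omega}$ on $N$ is nonzero and vanishes on $\Mu(\varphi)$. It is Hermitian by (\ref{eq: compress}) with $\alpha=0$. Thus that construction cannot be carried out inside a von Neumann algebra with separable predual.
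\end{enumerate}
\end{remark}
We leave the following as an open question. Question: If $H$ is separable, is every $C^*$-extreme point of $S_H(A)$ an extreme point? By Corollary~\ref{cor: finite} and Theorem~\ref{th: atomic}, the commutant $\pi(A)'$ of a counterexample could be neither finite nor atomic.

\end{document}
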